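\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\nn}{{\mathbb N}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ls}{\lesssim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Pointwise Proof of the Boundedness of Fractional
Integrals on Hardy Spaces Associated with Ball Quasi-Banach Function Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B20; Secondary 42B25, 42B30, 42B35.
\endgraf {\it Key words and phrases.} fractional integral, Hardy space,
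ball quasi-Banach function space, grand maximal function, Hedberg inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{12.5cm}
{\small {\bf Abstract}\quad
Let $\alpha\in(0,n)$ and $\beta\in(1,\infty)$, and let $H_X(\rn)$ be the
Hardy space built on a ball quasi-Banach function space $X$. Under two
maximal inequalities, Chen, Jia, and Yang used atoms and molecules to show
that the fractional integral $I_\alpha$ extends boundedly from $H_X(\rn)$ to
$H_{X^\beta}(\rn)$ exactly when
$|B|^{\alpha/n}\le C\|\one_B\|_X^{(\beta-1)/\beta}$ for all balls $B$.
In this article, we derive this equivalence directly from the definition of
the grand maximal function. The sufficiency comes from a pointwise inequality
of Hedberg type and holds for every $X$. The necessity comes from one explicit
test function and needs only a scalar maximal inequality. A known density
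theorem is quoted solely for the uniqueness of the extension.}
\end{minipage}
\end{center}

\section{Introduction}

Since the work of Fefferman and Stein \cite{FS72}, Hardy spaces on $\rn$ have
been defined through maximal functions, while operators on them are most often
estimated through atoms and molecules. A basic example is the fractional
integral of order $\alpha\in(0,n)$, which acts on $f\in L^q(\rn)$,
$q\in[1,\frac n\alpha)$, by
\begin{equation}\label{e-I}
I_\alpha(f)(x):=\int_\rn\frac{f(y)}{|x-y|^{n-\alpha}}\,dy.
\end{equation}
The Hardy--Littlewood--Sobolev theorem for $I_\alpha$ (see
\cite[Chapter V]{St70}) remains true on the classical Hardy spaces, and the
molecular proof of this fact by Taibleson and Weiss \cite{TW80} has served as
a model for many generalizations; see, for instance, \cite{CCYY13,HK21}.

A common framework for such results is the Hardy space $H_X(\rn)$ which Sawano
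et al.\ \cite{SHYY} attached to a ball quasi-Banach function space $X$. Let
$\beta\in(1,\infty)$ and let $X^\beta$ be the $\beta$-convexification of $X$.
The main theorem of Chen et al.\ \cite[Theorems 3.7 and 3.14]{CJY} states that
$I_\alpha$ has a bounded extension from $H_X(\rn)$ to $H_{X^\beta}(\rn)$ if and
only if, for some positive constant $C$,
\begin{equation}\label{e-ball}
|B|^{\frac\alpha n}\le C\|\one_B\|_X^{\frac{\beta-1}{\beta}}
\quad\text{for every ball }B\subset\rn.
\end{equation}
It assumes a Fefferman--Stein vector-valued inequality and a maximal inequality
on an associate space. When the quasi-norm of $X$ is absolutely continuous, the
extension is unique. The proof in this case shows that $I_\alpha$ sends atoms
to molecules, and then applies the finite atomic and the molecular
characterizations. Without absolute continuity, a second argument passes through
weighted Hardy spaces. Recently, Rocha \cite{Ro25,Ro26} treated more general
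fractional operators on $H_X(\rn)$, again by atomic decompositions, combined
with either vector-valued inequalities or the Rubio de Francia algorithm.

In this article, we prove the equivalence without these tools. Let $\cm_N$ be
the grand maximal operator defining $H_X(\rn)$. We first show that
\begin{equation}\label{e-key}
\cm_N(I_\alpha(f))(x)\le C\int_0^\infty
\Big[\inf_{B(x,s)}\cm_N(f)\Big]s^{\alpha-1}\,ds.
\end{equation}
The infimum is at most $\cm_N(f)(x)$, and it is also at most
$\|f\|_{H_X(\rn)}/\|\one_{B(x,s)}\|_X$. Under \eqref{e-ball}, these two bounds
give
\begin{equation}\label{e-hed}
\cm_N(I_\alpha(f))\le C\|f\|_{H_X(\rn)}^{1-\frac1\beta}
\left[\cm_N(f)\right]^{\frac1\beta},
\end{equation}
and it only remains to take the quasi-norm of $X^\beta$. The same operator
$\cm_N$ stands on both sides, so we need neither a maximal inequality on $X$ nor
the equivalence of different maximal functions. Moreover, the extension is given
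by one formula on all of $H_X(\rn)$, so the two cases of \cite{CJY} are handled
together. The only result on $H_X(\rn)$ used in our proofs is a density theorem
(Lemma \ref{l-dense}). It does not involve $I_\alpha$ and serves only for the
uniqueness.

The ingredients have classical origins. Splitting a potential at a radius
depending on the point is due to Hedberg \cite{He72}, and it is used in
\cite[Theorem 3.3]{CJY} for functions in a ball Banach function space on which
the Hardy--Littlewood maximal operator is bounded. Its combination with the heat
kernel representation of $I_\alpha$ is familiar from semigroup theory; see
\cite{Va85}. Nor is it new to estimate fractional integrals on concrete Hardy
spaces through maximal functions; see Calder\'on and Torchinsky \cite{CT77},
Gatto et al.\ \cite{GGW85}, and, for holomorphic functions, Kim \cite{Ki86}.
Our contribution is to run this argument on $\cm_N$ itself, with no loss in $N$,
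and to observe that it then applies to every $X$. For the necessity, we rescale
a fixed test function as in \cite{CJY}, whose proof draws on \cite{HK21}, but we
estimate its maximal function by hand.

The article is arranged as follows. Section \ref{s2} contains the definitions.
In Section \ref{s3}, we prove the main theorem (Theorem \ref{t-main}). As a
by-product, we then deduce from \eqref{e-key} the boundedness from $H_X(\rn)$ to
$H_Y(\rn)$ which was obtained in \cite{CJY} by extrapolation (Theorem
\ref{t-XY}). Section \ref{s4} gives two examples.

We close with some notation. We write $\nn:=\{1,2,\ldots\}$, and $A\ls D$ means
that $A\le CD$ with a positive constant $C$ independent of the functions, points,
and scales that vary in the estimate. The open ball with center $x$ and radius
$s$ is $B(x,s)$, the origin is $\mathbf 0$, the characteristic function of $E$
is $\one_E$, and $q'$ is the exponent conjugate to $q$. For $t\in(0,\infty)$, we
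put $\phi_t:=t^{-n}\phi(\cdot/t)$.

\section{Preliminaries}\label{s2}

The following two definitions come from \cite{SHYY}, and we use them in the
form given in \cite{CJY}.

\begin{definition}\label{d-X}
Let $\|\cdot\|_X$ be a quasi-norm, with the value $\infty$ allowed, on the
measurable functions on $\rn$. The space $X:=\{f:\ \|f\|_X<\infty\}$ is a
\emph{ball quasi-Banach function space} if
\begin{enumerate}
\item[(i)] $\|f\|_X=0$ only when $f=0$ almost everywhere;
\item[(ii)] $\|g\|_X\le\|f\|_X$ whenever $|g|\le|f|$ almost everywhere;
\item[(iii)] $\|f_m\|_X\uparrow\|f\|_X$ whenever $0\le f_m\uparrow f$ almost
everywhere;
\item[(iv)] $\one_B\in X$ for every ball $B$.
\end{enumerate}
It is a \emph{ball Banach function space} if, in addition, $\|\cdot\|_X$ is a
norm and restriction maps $X$ boundedly into $L^1(B)$ for every ball $B$. Its
\emph{associate space} $X'$ is then given by the norm
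$\|h\|_{X'}:=\sup_{\|f\|_X=1}\|fh\|_{L^1(\rn)}$. For any $p\in(0,\infty)$, the
\emph{$p$-convexification} $X^p$ of a ball quasi-Banach function space $X$ is
given by $\|f\|_{X^p}:=\||f|^p\|_X^{1/p}$.
\end{definition}

Throughout, $N\in\nn$ is fixed. For any Schwartz function $\phi\in\cs(\rn)$, let
$$
p_N(\phi):=\sum_{|\gamma|\le N}\sup_{x\in\rn}(1+|x|)^{N+n}
|\partial^\gamma\phi(x)|,
$$
and let $\cf_N(\rn):=\{\phi\in\cs(\rn):\ p_N(\phi)\le1\}$.

\begin{definition}\label{d-H}
The \emph{grand maximal function} of $f\in\cs'(\rn)$ is
$$
\cm_N(f)(x):=\sup\left\{|f*\phi_t(y)|:\ \phi\in\cf_N(\rn),\
t\in(0,\infty),\ |x-y|<t\right\}.
$$
The \emph{Hardy space} $H_X(\rn)$ consists of those $f\in\cs'(\rn)$ for which
$\|f\|_{H_X(\rn)}:=\|\cm_N(f)\|_X$ is finite.
\end{definition}

In \cite{CJY}, $N$ is taken so large that the Hardy spaces involved do not depend
on it. Here $N$ is arbitrary unless otherwise stated. The function $\cm_N(f)$ is
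lower semicontinuous, and it is positive everywhere if $f\ne0$. By its
definition, for any nonzero $\phi\in\cs(\rn)$, $t\in(0,\infty)$, and $x\in\rn$,
\begin{equation}\label{e-def}
|f*\phi_t(x)|\le p_N(\phi)\inf_{B(x,t)}\cm_N(f).
\end{equation}

By a \emph{bounded extension} of $I_\alpha$ from $H_X(\rn)$ to $H_Y(\rn)$, we mean
a bounded linear operator between these spaces which coincides with \eqref{e-I}
on $H_X(\rn)\cap L^q(\rn)$ for every $q\in[1,\frac n\alpha)$.

Let $\cm(f)(x):=\sup_{B\ni x}|B|^{-1}\int_B|f(y)|\,dy$ be the Hardy--Littlewood
maximal function. The next assumption is used only for the necessity of
\eqref{e-ball}.

\begin{assumption}\label{a-M}
There is an $r\in(0,\infty)$ such that $\cm$ is bounded on $X^{1/r}$ and
$N+n\ge\frac nr$.
\end{assumption}

For the uniqueness, we quote the following consequence of
\cite[Proposition 3.13]{ZHYY}; see also \cite[Corollary 3.11]{SHYY}. Its known
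proof uses the atomic decomposition.

\begin{lemma}\label{l-dense}
Let $N$ be sufficiently large and let the ball quasi-Banach function space $X$
have the following properties.
\begin{enumerate}
\item[\rm(a)] There is a $p_-\in(0,\infty)$ such that, for each $p\in(0,p_-)$ and
$u\in(1,\infty)$, all sequences $\{f_j\}_{j\in\nn}$ of measurable functions
satisfy
$$
\Big\|\Big\{\sum_{j}[\cm(f_j)]^u\Big\}^{\frac1u}\Big\|_{X^{1/p}}
\ls\Big\|\Big(\sum_{j}|f_j|^u\Big)^{\frac1u}\Big\|_{X^{1/p}}.
$$
\item[\rm(b)] For some $r_0\in(0,\min\{1,p_-\})$ and $p_0\in(r_0,\infty)$,
$X^{1/r_0}$ is a ball Banach function space and $h\mapsto[\cm(|h|^v)]^{1/v}$,
with $v:=(p_0/r_0)'$, is bounded on $(X^{1/r_0})'$.
\item[\rm(c)] The quasi-norm of $X$ is absolutely continuous, that is,
$\|f\one_{E_j}\|_X\to0$ whenever $f\in X$ and the measurable sets $E_j$ decrease
to the empty set.
\end{enumerate}
Then the bounded, compactly supported functions in $H_X(\rn)$ form a dense
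subspace of $H_X(\rn)$.
\end{lemma}

\section{Fractional Integrals on $H_X(\rn)$}\label{s3}

We begin with the statement of the main theorem.

\begin{theorem}\label{t-main}
Let $X$ be a ball quasi-Banach function space, $\alpha\in(0,n)$, and
$\beta\in(1,\infty)$.
\begin{enumerate}
\item[\rm(i)] If \eqref{e-ball} holds, then $I_\alpha$ has a bounded extension
from $H_X(\rn)$ to $H_{X^\beta}(\rn)$, and this extension satisfies \eqref{e-hed}.
\item[\rm(ii)] Under Assumption \ref{a-M}, if $I_\alpha$ has a bounded extension
from $H_X(\rn)$ to $H_{X^\beta}(\rn)$, then \eqref{e-ball} holds.
\item[\rm(iii)] Under the hypotheses of Lemma \ref{l-dense}, there is at most one
such extension.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{t-main} contains both \cite[Theorem 3.7]{CJY} and
\cite[Theorem 3.14]{CJY}. Each of them assumes Lemma \ref{l-dense}(a) and takes
$N$ large, and (a) applied to a single function gives Assumption \ref{a-M}.
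Uniqueness is asserted only in \cite[Theorem 3.7]{CJY}, whose hypotheses also
include (b) and (c).
\end{remark}

The proof rests on two lemmas. The first expresses the standard principle that
the convolution of two bump functions is a bump function at the larger of the
two scales. What matters for us is that $N$ does not change.

\begin{lemma}\label{l-conv}
For any $f\in\cs'(\rn)$, $\phi,\psi\in\cf_N(\rn)$, $s,t\in(0,\infty)$, and
$x,y\in\rn$ with $|x-y|<t$,
$$
|f*\psi_s*\phi_t(y)|\ls\inf_{B(x,s)}\cm_N(f),
$$
where the implicit constant depends only on $n$ and $N$.
\end{lemma}

\begin{proof}
We claim that, for any $u,v\in\cs(\rn)$ and $\varepsilon\in(0,1]$,
\begin{equation}\label{e-conv}
p_N(u*v_\varepsilon)\ls p_N(u)p_N(v).
\end{equation}
Put $m:=N+n$ and let $|\gamma|\le N$. Since $m>n$, we have
$\|\partial^\gamma u\|_{L^1(\rn)}\ls p_N(u)$ and
$\|v_\varepsilon\|_{L^1(\rn)}\ls p_N(v)$. Also, for any $\xi,z\in\rn$,
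$$
(1+|\xi|)^m\ls(1+|\xi-z|)^m+|z|^m
\quad\text{and}\quad
|z|^m|v_\varepsilon(z)|\le\varepsilon^Np_N(v)\le p_N(v).
$$
Therefore,
\begin{align*}
&(1+|\xi|)^m\int_\rn|\partial^\gamma u(\xi-z)v_\varepsilon(z)|\,dz\\
&\quad\ls p_N(u)\|v_\varepsilon\|_{L^1(\rn)}
+\|\partial^\gamma u\|_{L^1(\rn)}\,p_N(v)\ls p_N(u)p_N(v),
\end{align*}
which proves \eqref{e-conv}.

Now let $\Phi:=\phi(\cdot+\frac{y-x}{t})$. Then $p_N(\Phi)\le2^m$ and
$f*\psi_s*\phi_t(y)=f*\psi_s*\Phi_t(x)$. With $\rho:=\max\{s,t\}$, we have
$\psi_s*\Phi_t=\Psi_\rho$, where $\Psi:=\Phi*\psi_{s/t}$ if $s\le t$ and
$\Psi:=\psi*\Phi_{t/s}$ if $s>t$. In both cases, $p_N(\Psi)\ls1$ by
\eqref{e-conv}. Hence \eqref{e-def} gives
$$
|f*\psi_s*\phi_t(y)|=|f*\Psi_\rho(x)|
\ls\inf_{B(x,\rho)}\cm_N(f)\le\inf_{B(x,s)}\cm_N(f).
$$
This proves Lemma \ref{l-conv}.
\end{proof}

Let $g(x):=2[\Gamma(\frac{n-\alpha}2)]^{-1}e^{-|x|^2}$. The substitution
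$u=|x|^2/s^2$ shows that
\begin{equation}\label{e-sub}
|x|^{\alpha-n}=\int_0^\infty g_s(x)s^{\alpha-1}\,ds
\quad\text{for any }x\ne\mathbf 0.
\end{equation}
For any $f\in\cs'(\rn)$ and $x\in\rn$, let
$$
J_\alpha(f)(x):=\int_0^\infty\Big[\inf_{B(x,s)}\cm_N(f)\Big]s^{\alpha-1}\,ds.
$$
The infimum is upper semicontinuous in $(x,s)$, so $J_\alpha(f)$ is measurable.
The second lemma constructs the extension and proves \eqref{e-key}.

\begin{lemma}\label{l-key}
Let $f\in\cs'(\rn)$ satisfy $J_\alpha(f)(x_0)<\infty$ for some $x_0\in\rn$. Then
\begin{equation}\label{e-T}
\langle T(f),\varphi\rangle:=\int_0^\infty
\langle f*g_s,\varphi\rangle s^{\alpha-1}\,ds,\qquad\varphi\in\cs(\rn),
\end{equation}
converges absolutely and defines a tempered distribution $T(f)$, and
$$
\cm_N(T(f))\ls J_\alpha(f)\quad\text{on }\rn,
$$
where the implicit constant depends only on $n$, $N$, and $\alpha$. If, in
addition, $f\in L^q(\rn)$ with $q\in[1,\frac n\alpha)$, then $T(f)=I_\alpha(f)$.
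\end{lemma}

\begin{proof}
Apply Lemma \ref{l-conv} with $\psi:=g/p_N(g)$ and integrate in $s$. For any
nonzero $\phi\in\cs(\rn)$ and $|x-y|<t$, this gives
\begin{equation}\label{e-int}
\int_0^\infty|f*g_s*\phi_t(y)|s^{\alpha-1}\,ds\ls p_N(\phi)J_\alpha(f)(x).
\end{equation}
The choice $t:=1$, $x=y:=x_0$, and $\phi:=\varphi(x_0-\cdot)$ shows that
\eqref{e-T} converges absolutely and is bounded by a multiple of the continuous
seminorm $\varphi\mapsto p_N(\varphi(x_0-\cdot))$. Thus $T(f)\in\cs'(\rn)$. By
\eqref{e-T} with $\varphi:=\phi_t(y-\cdot)$, the left-hand side of \eqref{e-int}
dominates $|T(f)*\phi_t(y)|$, and so $\cm_N(T(f))\ls J_\alpha(f)$.

Finally, let $f\in L^q(\rn)$ with $q\in[1,\frac n\alpha)$. Since
$|\cdot|^{\alpha-n}\in L^1(\rn)+L^{q'}(\rn)$, we have
$I_\alpha(|f|)\in L^q(\rn)+L^\infty(\rn)$, and hence $I_\alpha(|f|)\varphi$ is
integrable. As $g$ is positive, \eqref{e-sub} and the Fubini theorem yield
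$\langle T(f),\varphi\rangle=\int_\rn I_\alpha(f)(x)\varphi(x)\,dx$.
This proves Lemma \ref{l-key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
(i) Let $\kappa:=\frac{\alpha\beta}{\beta-1}>\alpha$, so that \eqref{e-ball} reads
$\|\one_{B(x,s)}\|_X\gtrsim s^\kappa$. Let $f\in H_X(\rn)$ be nonzero. By
Definition \ref{d-X}(ii),
$$
\inf_{B(x,s)}\cm_N(f)\le\frac{\|\cm_N(f)\|_X}{\|\one_{B(x,s)}\|_X}
\ls s^{-\kappa}\|f\|_{H_X(\rn)}.
$$
Given $R\in(0,\infty)$, use this bound for $s>R$ and the bound $\cm_N(f)(x)$ for
$s\le R$. We obtain
$$
J_\alpha(f)(x)\ls R^\alpha\cm_N(f)(x)+R^{\alpha-\kappa}\|f\|_{H_X(\rn)}.
$$
Since $\cm_N(f)\in X$, it is finite almost everywhere. At any point $x$ where it
is finite, choose $R^\kappa:=\|f\|_{H_X(\rn)}/\cm_N(f)(x)$. As
$\frac\alpha\kappa=1-\frac1\beta$, this gives
$$
J_\alpha(f)(x)\ls\|f\|_{H_X(\rn)}^{1-\frac1\beta}
[\cm_N(f)(x)]^{\frac1\beta}<\infty.
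$$
By Lemma \ref{l-key}, formula \eqref{e-T} therefore defines a linear operator $T$
on $H_X(\rn)$ which extends $I_\alpha$ and satisfies \eqref{e-hed}. Consequently,
$$
\|T(f)\|_{H_{X^\beta}(\rn)}\ls\|f\|_{H_X(\rn)}^{1-\frac1\beta}
\left\|[\cm_N(f)]^{\frac1\beta}\right\|_{X^\beta}=\|f\|_{H_X(\rn)}.
$$

(ii) Let $B_0:=B(\mathbf 0,1)$. Fix a nonnegative, nonzero
$\eta\in C_{\mathrm c}^\infty(B_0)$ and let $a:=\partial_1^N\eta$. For any
$\phi\in\cf_N(\rn)$ and $|x-y|<t$, we have
$|a*\phi_t(y)|\le\|a\|_{L^\infty(\rn)}\|\phi\|_{L^1(\rn)}\ls1$. If $|x|\ge2$, then
$t+|y-z|\ge|x-z|\ge|x|/2$ for any $z\in B_0$, and hence
$$
|a*\phi_t(y)|=\left|\eta*\partial_1^N(\phi_t)(y)\right|
\le\int_{B_0}\frac{\eta(z)}{(t+|y-z|)^{N+n}}\,dz\ls|x|^{-N-n}.
$$
Since $N+n\ge\frac nr$ and $\cm(\one_{B_0})(x)\ge(1+|x|)^{-n}$, it follows that
\begin{equation}\label{e-up}
\cm_N(a)\ls(1+|\cdot|)^{-N-n}\le[\cm(\one_{B_0})]^{\frac1r}.
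\end{equation}
The smooth function $I_\alpha(\eta)$ is positive and tends to $0$ at infinity, so
it is not a polynomial on the $x_1$-axis. Thus
$I_\alpha(a)=\partial_1^NI_\alpha(\eta)\not\equiv0$, and there is a
$\phi\in\cs(\rn)$ with $I_\alpha(a)*\phi(\mathbf 0)\ne0$. By \eqref{e-def},
\begin{equation}\label{e-low}
\cm_N(I_\alpha(a))\gtrsim\one_{B_0}.
\end{equation}

For any ball $B:=B(x_B,r_B)$, let $a^B:=a(\frac{\cdot-x_B}{r_B})$. This change of
variables commutes with $\cm$ and $\cm_N$, and
$I_\alpha(a^B)=r_B^\alpha I_\alpha(a)(\frac{\cdot-x_B}{r_B})$. From \eqref{e-up}
and Assumption \ref{a-M}, we get
$$
\|a^B\|_{H_X(\rn)}\ls\|\cm(\one_B)\|_{X^{1/r}}^{\frac1r}
\ls\|\one_B\|_{X^{1/r}}^{\frac1r}=\|\one_B\|_X.
$$
In particular, $a^B\in H_X(\rn)\cap L^1(\rn)$. Now \eqref{e-low} and the assumed
boundedness give
$$
r_B^\alpha\|\one_B\|_X^{\frac1\beta}
\ls\|I_\alpha(a^B)\|_{H_{X^\beta}(\rn)}\ls\|a^B\|_{H_X(\rn)}\ls\|\one_B\|_X,
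$$
which is \eqref{e-ball}.

(iii) Two bounded extensions agree on $H_X(\rn)\cap L^1(\rn)$, which is dense in
$H_X(\rn)$ by Lemma \ref{l-dense}. Hence they are equal, and Theorem \ref{t-main}
is proved.
\end{proof}

\begin{remark}
Nothing changes if an extension is required to agree with \eqref{e-I} only on the
continuous finite linear combinations of atoms, as in the proof of
\cite[Theorem 3.7]{CJY}. Indeed, these functions are integrable, they include
each $a^B$ when $N$ is large, and \cite[Proposition 3.13]{ZHYY} gives their
density under the hypotheses of Lemma \ref{l-dense}.
\end{remark}

The rest of this section is not needed for Theorem \ref{t-main}. It shows that
Lemma \ref{l-key} also yields the boundedness assertion of
\cite[Theorem 3.20]{CJY}, without weighted Hardy spaces or the Rubio de Francia
algorithm.

\begin{theorem}\label{t-XY}
Let $\alpha\in(0,n)$ and $0<p<q\le1$ with $\frac1q=\frac1p-\frac\alpha n$. Let $X$
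and $Y$ be ball quasi-Banach function spaces such that $X^{1/p}$ and $Y^{1/q}$
are ball Banach function spaces, $(Y^{1/q})'=((X^{1/p})')^{p/q}$ with equivalent
quasi-norms, and $\cm$ is bounded on $(Y^{1/q})'$. Then $I_\alpha$ has a bounded
extension from $H_X(\rn)$ to $H_Y(\rn)$.
\end{theorem}

\begin{proof}
Let $f\in H_X(\rn)$. By Lemma \ref{l-key}, it suffices to show that
$\|J_\alpha(f)\|_Y\ls\|f\|_{H_X(\rn)}$. Take $h\ge0$ with $\|h\|_{(Y^{1/q})'}=1$,
and let $w:=[\cm(h)]^{p/q}$ and $w(E):=\int_Ew$. The hypotheses give
$\|w\|_{(X^{1/p})'}\ls1$. Hence the open sets $\Omega_k:=\{\cm_N(f)>2^k\}$ satisfy
\begin{equation}\label{e-level}
\sum_{k\in\zz}2^{kp}w(\Omega_k)\ls\int_\rn[\cm_N(f)]^pw\ls\|f\|_{H_X(\rn)}^p.
\end{equation}
Since $\cm(h)$ dominates a positive multiple of $(1+|\cdot|)^{-n}$, we have
$w(\rn)=\infty$, and so $\Omega_k\ne\rn$. Let $d_k(x)$ be the distance from $x$ to
$\rn\setminus\Omega_k$. If $\inf_{B(x,s)}\cm_N(f)>2^k$, then $s\le d_k(x)$. As
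$\lambda\le\sum_{\{k\in\zz:\,2^k<\lambda\}}2^k$ for any $\lambda\in[0,\infty]$, we
obtain
\begin{equation}\label{e-dist}
J_\alpha(f)\le\frac1\alpha\sum_{k\in\zz}2^kd_k^\alpha.
\end{equation}
The Whitney decomposition (see \cite[Chapter VI]{St70}) writes $\Omega_k$ as the
union of a family $\mathcal W_k$ of cubes with disjoint interiors such that
$d_k\ls|Q|^{1/n}$ on each $Q\in\mathcal W_k$. Since
$1+\frac{\alpha q}n=\frac qp$, these cubes satisfy
$$
\int_Qd_k^{\alpha q}h\ls|Q|^{\frac qp}\inf_Q\cm(h)\le[w(Q)]^{\frac qp}.
$$
Combining this with \eqref{e-dist}, $q\le1<\frac qp$, and \eqref{e-level}, we find
that
$$
\int_\rn[J_\alpha(f)]^qh
\ls\sum_{k\in\zz}\sum_{Q\in\mathcal W_k}\left[2^{kp}w(Q)\right]^{\frac qp}
\le\Big[\sum_{k\in\zz}2^{kp}w(\Omega_k)\Big]^{\frac qp}\ls\|f\|_{H_X(\rn)}^q.
$$
By the Lorentz--Luxemburg theorem, every ball Banach function space equals its
second associate space, with the same norm (see \cite[Lemma 2.6]{ZYYW}). Thus the
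supremum of the left-hand side over $h$ is
$\|[J_\alpha(f)]^q\|_{Y^{1/q}}=\|J_\alpha(f)\|_Y^q$, and Theorem \ref{t-XY}
follows.
\end{proof}

\section{Applications}\label{s4}

To apply the equivalence in Theorem \ref{t-main}, one needs only the size of
$\|\one_B\|_X$ and a scalar maximal inequality. We illustrate this with the
characterizations in \cite[Theorems 4.3 and 4.8]{CJY}.

\subsection{Morrey Spaces}

Let $0<u\le p<\frac n\alpha$ and $N>\frac nu-n$, and let $X:=M^p_u(\rn)$, with the
quasi-norm $\sup_B|B|^{1/p-1/u}\|f\|_{L^u(B)}$. Then
$X^\beta=M^{\beta p}_{\beta u}(\rn)$ and $\|\one_B\|_X=|B|^{1/p}$. For any
$r\in(0,u)$, $\cm$ is bounded on $X^{1/r}=M^{p/r}_{u/r}(\rn)$ by \cite{CF87}, so
Assumption \ref{a-M} holds. Hence $I_\alpha$ has a bounded extension from
$H_X(\rn)$ to $H_{X^\beta}(\rn)$ if and only if $\beta=\frac n{n-\alpha p}$.

\subsection{Mixed-Norm Lebesgue Spaces}

Let $\vec p:=(p_1,\ldots,p_n)\in(0,\infty)^n$ satisfy
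$\sigma:=\sum_{i=1}^n\frac1{p_i}>\alpha$, and let $N>n/\min_ip_i-n$. Let
$X:=L^{\vec p}(\rn)$, whose quasi-norm is obtained by taking the $L^{p_i}$
quasi-norm in $x_i$ for $i=1,\ldots,n$ in turn. Then
$X^\beta=L^{\beta\vec p}(\rn)$, and $\|\one_{B(x,s)}\|_X$ is a constant multiple of
$s^\sigma$. For any $r\in(0,\min_ip_i)$, $\cm$ is bounded on $X^{1/r}$ by
\cite[Lemma 3.5]{HLYY}. Hence $I_\alpha$ has a bounded extension from $H_X(\rn)$ to
$H_{X^\beta}(\rn)$ if and only if $\beta=\frac\sigma{\sigma-\alpha}$.

\end{document}
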